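\documentclass[twoside]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Leaf-preserving strict deformation quantizations]{Leaf-preserving strict deformation quantizations and primitive ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Poisson manifold has a flabby strict deformation quantization which preserves the symplectic leaves, and whose deformed $C^*$-algebras have the space of leaf closures as their primitive ideal space. This settles two questions of Rieffel.
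\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

A classical system on a Poisson manifold never leaves the symplectic leaf on which it starts. One therefore expects the leaves to survive quantization as ideals of the algebra of observables. For duals of Lie algebras this expectation is the orbit method.

Rieffel made it precise within his $C^*$-algebraic theory of quantization \cite{Rieffel89, Rieffel98}. We state his definitions in the notation of \cite{LiFlabby}. Manifolds are second countable and without boundary, and $C_\infty(M)$ denotes the algebra of continuous complex functions on $M$ vanishing at infinity. For continuous fields see \cite[Chapter 10]{Dixmier}.

\begin{definition}[{\cite[Definitions 1 and 2]{Rieffel98}}] \label{sdq:def}
Let $M$ be a Poisson manifold, $A\subseteq C_\infty(M)$ a dense $*$-subalgebra stable under the bracket, and $I\subseteq\R$ a closed set having $0$ as a limit point. A \emph{strict deformation quantization} of $M$ consists of a continuous field of $C^*$-algebras $\{\cA_\hbar\}_{\hbar\in I}$ and linear maps $\pi_\hbar:A\to\cA_\hbar$ such that

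(1) $\pi_0$ is the inclusion of $A$ in $\cA_0=C_\infty(M)$;

(2) $\hbar\mapsto\pi_\hbar(f)$ is a continuous section for each $f\in A$;

(3) $\|[\pi_\hbar(f),\pi_\hbar(g)]/(i\hbar)-\pi_\hbar(\{f,g\})\|\to0$ as $\hbar\to0$, for $f,g\in A$;

(4) each $\pi_\hbar$ is a bijection onto a dense $*$-subalgebra of $\cA_\hbar$.

\noindent It is \emph{flabby} if $C_c^\infty(M)\subseteq A$.
\end{definition}

For $S\subseteq M$ put $I_S=\{f\in A: f|_S=0\}$. We call $S$ \emph{saturated} if it is a union of symplectic leaves.

\begin{definition}[{\cite[Definition 11]{Rieffel98}}] \label{leaf:def}
A strict deformation quantization is \emph{leaf-preserving}, or \emph{tangential}, if for each leaf $L$ the common zero set of $I_L$ is $\bar L$, and $\pi_\hbar(I_L)$ is a $*$-ideal of $\pi_\hbar(A)$ for all $\hbar$.
\end{definition}

Rieffel asked \cite[Question 12]{Rieffel98}: {\it Does every Poisson manifold which admits a flabby strict deformation quantization, always admit one which is leaf-preserving?} He also asked \cite[Question 13]{Rieffel98} whether some Poisson manifold has a strict deformation quantization, possibly not flabby, but no leaf-preserving one. He guessed that there are such manifolds.

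Positive results are known for special brackets. The quantizations defined by actions of $\R^d$ are leaf-preserving \cite{Rieffel93, Rieffel98}. Sheu quantized the Poisson group $SU(2)$ compatibly with its leaves \cite{Sheu91}, and showed for the classical compact simple Poisson groups that the standard quantum groups cannot preserve both the leaves and the coproduct \cite{Sheu96}. Neshveyev and Tuset \cite{NT} proved that the $q$-deformations of compact homogeneous spaces with Poisson stabilizers give strict deformation quantizations of the algebras of regular functions, with spectra homeomorphic to the leaf spaces. Formal tangential star products exist on regular Poisson manifolds \cite{Masmoudi}. But Cahen, Gutt and Rawnsley \cite{CGR} found that there is no differential tangential star product near the origin in the dual of a semisimple Lie algebra. See \cite{Lackman} for a recent discussion of the non-formal problem. The general construction of Li \cite{LiAlmost} and the recent one of Clou\^atre and Timko \cite{CT} concern the weaker notion of strict quantization, in which $\pi_\hbar(A)$ need not be an algebra.

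We answer Question 12 affirmatively and Question 13 negatively, and we determine all closed ideals of the resulting algebras. No assumption is made on the symplectic foliation. Give the set of leaf closures the quotient topology for the map sending $p\in M$ to the closure of its leaf.

\begin{theorem} \label{main:theorem}
Every Poisson manifold $M$ has a flabby leaf-preserving strict deformation quantization $\{\cA_\hbar,\pi_\hbar\}_{\hbar\in I}$ over $I=[0,1]$, with $*$-preserving maps $\pi_\hbar$, such that the following hold for all $0<\hbar\le1$.

(1) The map $S\mapsto\cI_S:=\overline{\pi_\hbar(I_S)}$ is an inclusion-reversing bijection from the closed saturated subsets of $M$ onto the closed two-sided ideals of $\cA_\hbar$, and $\pi_\hbar^{-1}(\cI_S)=I_S$.

(2) It restricts to a homeomorphism from the space of leaf closures onto the primitive ideal space of $\cA_\hbar$.

(3) If $c\in A$ is constant on each leaf, then $\pi_\hbar(c)\pi_\hbar(f)=\pi_\hbar(f)\pi_\hbar(c)=\pi_\hbar(cf)$ for all $f\in A$.
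\end{theorem}

Here $A=C^\infty(M)$ when $M$ is compact. In general $A$ is an algebra of rapidly decreasing smooth functions. The quotients $\cA_\hbar/\cI_S$ in turn quantize all closed saturated submanifolds $S$ (Proposition~\ref{restrict:prop}).

We borrow the use of a cutoff function from Li's answer \cite{LiFlabby} to Rieffel's question on $K$-groups. For the zero bracket, he pulls the product back along a linear bijection onto a subalgebra of the form $b_\hbar A'b_\hbar$ plus an undeformed summand, and he prescribes the spectrum of the completion through the zero set of the function $b_\hbar$. We use fibres of the same shape,
\[
\cA_\hbar=C_\infty(M)+\overline{b\,\cB_\hbar\,b},
\]
where $b$ vanishes exactly on the one-point leaves and $\cB_\hbar$ is a crossed product by a free group moving points along the leaves. Two main ingredients are needed. Section~\ref{absorb:sec} provides a linear bijection which, together with its inverse, respects every leaf. Section~\ref{free:sec} produces the operators which make the commutators correct. The theorem is proved in Section~\ref{sdq:sec}.

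The theorem concerns Rieffel's axioms, and we claim no asymptotic expansion of the product in $\hbar$. Indeed, by Hawkins \cite{Hawkins} a second order expansion over $[0,1]$ is already impossible for the symplectic sphere.

\section{Absorbing sequences of functions along the leaves}
\label{absorb:sec}

Let $Z$ be the zero set of the Poisson bivector, and put $M'=M\setminus Z$ and $m=\dim M$. If $M'$ is empty, the constant field proves Theorem~\ref{main:theorem}, so we assume $M'\neq\emptyset$. We write $\N=\{1,2,\dots\}$.

Embed $M$ as a closed submanifold of some $\R^d$, with the induced Riemannian metric. Let $D_1,\dots,D_d$ be the gradients on $M$ of the coordinates $z_1,\dots,z_d$. Then $df=\sum_j(D_jf)\,dz_j$, and hence
\begin{equation} \label{bracket:eq}
\{f,g\}=\sum_{j,k}\{z_j,z_k\}\,D_jf\,D_kg.
\end{equation}
Let $|f|_N$ be the pointwise maximum of all $|D_{j_1}\cdots D_{j_k}f|$ with $0\le k\le N$, and let $\|f\|_{C^N}=\sup|f|_N$. Choose a proper continuous function $\omega:M\to[1,\infty)$ growing so fast that every $\omega^{-1}|\{z_j,z_k\}|_N$ is bounded. Set
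\[
A=\{f\in C^\infty(M):\ \|f\|_{A,N}:=\sup\omega^N|f|_N<\infty\text{ for all }N\}.
\]
This is a Fr\'echet $*$-algebra between $C_c^\infty(M)$ and $C_\infty(M)$. It is stable under the bracket by \eqref{bracket:eq}.

\begin{notation} \label{W:notation}
For a smooth $b:M'\to(0,1]$, let $\cS$ be the algebra of $g\in C^\infty(M')$ such that $p_N(g):=\sup b^{-N}|g|_N$ is finite for all $N$. Let $W$ be the Fr\'echet space of sequences $F=(F_n)_{n\in\N}$ in $C^\infty(M')$ such that
\[
\|F\|^b_N:=\sup_n\,\sup_{M'}\,(n+1/b)^N|F_n|_N
\]
is finite for all $N$. Equivalently, $p_N(F_n)$ is a rapidly decreasing sequence for each $N$. Functions on $M'$ are extended by zero to $M$. We say that $F$ vanishes on a set if every $F_n$ does.
\end{notation}

By a \emph{flow box} we mean a diffeomorphism $\kappa$ from a neighborhood of $[0,1]\times[0,1]^{m-1}$ onto an open subset of $M'$ such that each \emph{segment} $\kappa([0,1]\times\{y\})$ lies in a leaf. Straightening a Hamiltonian vector field gives arbitrarily small flow boxes centered at any point of $M'$.

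\begin{lemma} \label{box:lemma}
There are flow boxes $\kappa_i$, nondegenerate compact intervals $\Delta_i\subset(0,1)$, compact sets $T_i\subset(0,1)^{m-1}$ and real functions $\chi_i\in C_c^\infty(M')$, indexed by $\N$ or a finite part of it, such that

(1) the sets $K_i=\kappa_i([0,1]^m)$ form a locally finite family in $M'$;

(2) $\chi_i$ is supported in $\kappa_i((0,1)\times T_i)$, and $\sum_i\chi_i^2=1$ on $M'$;

(3) the \emph{cells} $\kappa_i(\Delta_i\times T_i)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $T=[1/4,3/4]^{m-1}$. Take flow boxes $\lambda_1,\lambda_2,\dots$ such that the sets $Q_k=\lambda_k([0,1]^m)$ are locally finite in $M'$ and the sets $\lambda_k((0,1)\times T)$ cover $M'$. Let $d_k>0$ be the least distance in $\R^d$ between the two ends of a segment of $\lambda_k$. Call a subset of $Q_k$ \emph{small} if its diameter is less than $d_l$ for each of the finitely many $l$ with $Q_l\cap Q_k\ne\emptyset$.

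At stage $k$ we choose finitely many small cells with $\kappa_i=\lambda_k$. No segment of $\lambda_k$ lies in a single earlier cell, because that cell is small. The earlier cells are finitely many disjoint closed sets and a segment is connected, so they do not cover it. Thus each $y\in T$ has a compact neighborhood $T_y\subset(0,1)^{m-1}$ and a nonempty open interval $O_y\subset(0,1)$ such that $\lambda_k(O_y\times T_y)$ is small and misses the earlier cells. Select finitely many $T_y$ whose interiors cover $T$, and choose pairwise disjoint nondegenerate compact intervals inside the corresponding $O_y$. This completes stage $k$.

Now (1) and (3) hold. The sets $\kappa_i((0,1)\times\operatorname{int}T_i)$ form a locally finite open cover of $M'$, which gives (2).
\end{proof}

The next proposition rests on an absorption argument in the manner of Pe\l czy\'nski \cite{Pelczynski}. The data of $F\in W$ near a point are stored in a cell meeting the same leaves, at frequencies at least of the order of $1/b$.

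\begin{proposition} \label{absorb:prop}
One can choose $b$, vanishing at infinity on $M'$, such that $\cS\subseteq A$ and there are linear bijections $\Theta_\varepsilon:A\to A\oplus W$, $0<\varepsilon\le1$, commuting with complex conjugation, with the following properties for every $f\in A$.

(1) $f$ vanishes on a leaf $L$ if and only if both components of $\Theta_\varepsilon f$ do.

(2) $\Theta_\varepsilon f$ is continuous in $\varepsilon$, and $\Theta_\varepsilon f=(f,0)+O(\varepsilon)$ in each of the norms of $A\oplus W$.

(3) $\Theta_\varepsilon f=(f,0)$ if $f$ is constant on each leaf.
\end{proposition}
\begin{proof}
Fix an even real $\eta\in C_c^\infty(-1,1)$ with $\sum_{r\in\Z}\eta(x-r)^2=1$. The functions $\sqrt2\,\eta(x)\sin(2\pi\nu x)$, $\nu\in\N$, are orthonormal in $L^2(\R)$ and have integral zero. An affine change of variable and a normalization turn them into orthonormal functions $\phi_{i,\nu}$ supported in $\Delta_i$. Let $e_k(x)=\sqrt2\sin(\pi kx)$, $k\in\N$, be the sine basis of $L^2(0,1)$. Fix a bijection $\nu:\N^3\to\N$ with
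\[
\max(n,r,k)\le\nu(n,r,k)\le\max(n,r,k)^3.
\]
On $K_i$ we use the coordinates $(x,y)$ given by $\kappa_i$. We put $\langle f,g\rangle_i=\int_0^1fg\,dx$, viewed as a function on $K_i$ which is constant on segments.

For the moment let $b=\sum_ic_i\chi_i^2$ with arbitrary $0<c_i\le1$, and let $\beta_i=\max_{K_i}b$. Put $\eta_r=\eta(1/b-r)$. Since $1/b\ge1$, we have $\sum_{r\in\N}\eta_r^2=1$ on $M'$. With $\psi_{i,r,k}=\chi_i\eta_re_k$, define
\begin{align*}
\iota F&=\sum_{i,n,r,k}\phi_{i,\nu(n,r,k)}\,\langle F_n,\psi_{i,r,k}\rangle_i&&(F\in W),\\
(\rho f)_n&=\sum_{i,r,k}\psi_{i,r,k}\,\langle f,\phi_{i,\nu(n,r,k)}\rangle_i&&(f\in A).
\end{align*}
Each term has compact support in the interior of $K_i$ and is extended by zero.

We estimate the terms with index $(i,n,r,k)$, writing $\nu=\nu(n,r,k)$. Constants $C$ may depend on $i$ and on the orders of differentiation, but not on $n,r,k$ or the numbers $c_j$. The derivatives of $b$ on $K_i$ are bounded by such constants. On the support of $\eta_r$ we have $r-1\le1/b\le r+1$. It follows that
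\[
|\chi_i\eta_r|_N\le Cr^{2N},\qquad|\psi_{i,r,k}|_N\le C\nu^{2N},
\]
and that on the support of $\chi_i\eta_r$
\[
\max(n,r,1/\beta_i)\le n+1/b\le3\nu.
\]
Integrating by parts $l$ times in $x$ gives $|\langle f,\phi_{i,\nu}\rangle_i|_N\le C\nu^{-l}\|f\|_{C^{N+l}}$. Regard a term of $(\rho f)_n$ as a sequence with a single nonzero entry, in place $n$. Its $N$-th norm is at most $\beta_i$ times its $(N+1)$-st norm. Taking $l=3N+5$ we get
\begin{equation} \label{rho:eq}
\|\psi_{i,r,k}\langle f,\phi_{i,\nu}\rangle_i\|^b_N\le C_{i,N}\,\beta_i\,\nu^{-2}\|f\|_{C^{4N+6}}.
\end{equation}
Similarly, integration by parts against $e_k$ gives
\begin{align*}
|\langle F_n,\psi_{i,r,k}\rangle_i|_N&\le Ck^{-l}r^{2(N+l)}\beta_i\max(n,r)^{-(2N+3l)}\|F\|^b_{2N+3l+1}\\
&\le C\beta_i\,\nu^{-l/3}\|F\|^b_{2N+3l+1}.
\end{align*}
Since $|\phi_{i,\nu}|_N\le C\nu^N$, the choice $l=3N+6$ yields
\begin{equation} \label{iota:eq}
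\|\phi_{i,\nu}\langle F_n,\psi_{i,r,k}\rangle_i\|_{A,N}\le C_{i,N}\,\beta_i\,\nu^{-2}\|F\|^b_{11N+19}.
\end{equation}
Enlarging the constants, we may assume that $C_{i,N}\ge1$ and that
\begin{equation} \label{S:eq}
\|\chi_i^2g\|_{A,N}\le C_{i,N}\,\beta_i\,p_{N+1}(g)\qquad(g\in\cS).
\end{equation}

Each $K_i$ meets only finitely many $K_j$. So we can now fix the $c_j$ so small that $\beta_i\max_{N\le i}C_{i,N}\le2^{-i}$ for all $i$. Then $b$ vanishes at infinity on $M'$, and $\sum_iC_{i,N}\beta_i<\infty$ for every $N$. By \eqref{S:eq}, $\cS\subseteq A$. By \eqref{rho:eq} and \eqref{iota:eq}, the series converge absolutely and define continuous maps $\rho:A\to W$ and $\iota:W\to A$.

The terms of $\iota F$ with index $i$ are supported in the $i$-th cell. The cells are disjoint and the $\phi_{i,\nu}$ are orthonormal, so for $y\in T_i$ we have $\langle\iota F,\phi_{i,\nu(n,r,k)}\rangle_i=\langle F_n,\psi_{i,r,k}\rangle_i$. Hence
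\[
(\rho\iota F)_n=\sum_{i,r}\chi_i\eta_r\sum_ke_k\langle\chi_i\eta_rF_n,e_k\rangle_i=\sum_{i,r}\chi_i^2\eta_r^2F_n=F_n.
\]
Both $\iota$ and $\rho$ have real kernels and integrate only along segments, and their values vanish on $Z$. Thus they commute with conjugation and preserve vanishing on any given leaf. Moreover $\rho$ kills functions which are constant on segments.

Replace $b$ by $\varepsilon b$ to obtain $\iota_\varepsilon$ and $\rho_\varepsilon$. The space $W$ does not change, because $\|F\|^b_N\le\|F\|_N^{\varepsilon b}\le\varepsilon^{-N}\|F\|_N^b$. Put $F^{\rm ev}=(F_{2n})_n$ and $F^{\rm odd}=(F_{2n-1})_n$, and define
\[
\Theta_\varepsilon f=\big(f-\iota_\varepsilon\rho_\varepsilon f+\iota_\varepsilon((\rho_\varepsilon f)^{\rm ev}),\ (\rho_\varepsilon f)^{\rm odd}\big).
\]
The map $F\mapsto(F^{\rm ev},F^{\rm odd})$ is a bijection $W\to W\oplus W$, and $\rho_\varepsilon\iota_\varepsilon=1$. So $\Theta_\varepsilon$ has the inverse $(g,F)\mapsto g-\iota_\varepsilon\rho_\varepsilon g+\iota_\varepsilon G$, where $G^{\rm ev}=\rho_\varepsilon g$ and $G^{\rm odd}=F$. These formulas give (1) and (3).

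The estimates \eqref{rho:eq} and \eqref{iota:eq} hold for $\varepsilon b$ with the same constants and with $\varepsilon\beta_i$ in place of $\beta_i$. Hence
\[
\|\rho_\varepsilon f\|_N^{\varepsilon b}\le C_N\varepsilon\|f\|_{C^{4N+6}},\qquad\|\iota_\varepsilon F\|_{A,N}\le C_N\|F\|^{\varepsilon b}_{11N+19},
\]
and so $\Theta_\varepsilon f=(f,0)+O(\varepsilon)$. Each term of the two series is continuous in $\varepsilon$. For $\varepsilon$ in a compact subset of $(0,1]$ the series converge uniformly and the maps $\iota_\varepsilon$ are equicontinuous. This proves (2).
\end{proof}

\section{Heisenberg relations over a free group}
\label{free:sec}

Haagerup and R\o rdam \cite{HR} showed that, with infinite multiplicity, a Heisenberg pair is a bounded perturbation of a commuting pair; see \cite{Gao} for more variables. We need an asymptotic statement of this kind in which the perturbations live over a free group, since the flows used in Section~\ref{sdq:sec} do not commute.

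All tensor products are minimal. Let $\cO_2$ be the Cuntz algebra \cite{Cuntz}, generated by isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$. It is simple and nuclear. The \emph{monomials} $s_\mu s_{\mu'}^*$, where $\mu,\mu'$ are words in $\{1,2\}$, span a dense $*$-subalgebra. By Kirchberg's theorem \cite{KP}, every separable unital exact $C^*$-algebra embeds unitally in $\cO_2$. Exactness passes to subalgebras and to tensor products \cite{BO}.

Let $\Gamma_0$ be the free group on $\gamma_1,\dots,\gamma_{2d}$, and let $\deg=(\deg_j)_j:\Gamma_0\to\Z^{2d}$ be the abelianization. For a unital $C^*$-algebra $\mathcal D$, let $\mathcal D[\Gamma_0]\subseteq\mathcal D\otimes C_r^*(\Gamma_0)$ consist of the finite sums $\sum a_\gamma\otimes u_\gamma$. It is graded by $\deg$ and carries the derivations
\[
\delta_j(a\otimes u_\gamma)=\deg_j(\gamma)\,a\otimes u_\gamma.
\]
A \emph{path} is a norm continuous map $[1,\infty)\to\mathcal D[\Gamma_0]$ involving only finitely many $\gamma$ on each bounded interval.

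We shall twice make a unitary out of two isometries. If $V$ is an isometry in a unital $C^*$-algebra $\mathcal E$, then
\[
S_1(V)=V\otimes s_1,\qquad S_2(V)=VV^*\otimes s_2+(1-VV^*)\otimes1
\]
are isometries in $\mathcal E\otimes\cO_2$ whose range projections add up to $1$. So for isometries $V,V'$ the element
\[
\Phi(V,V')=S_1(V)S_2(V')^*+S_2(V)S_1(V')^*
\]
is unitary, and
\begin{equation} \label{Phi:eq}
\Phi(zV,\bar zV')=z\,\Phi(V,V')\qquad\text{for scalars $z$ with }|z|=1.
\end{equation}

\begin{lemma} \label{unitary:lemma}
There are paths of unitaries $U_1,\dots,U_{2d}$ in $\cO_2[\Gamma_0]$ such that $U_j(t)$ is homogeneous of degree $\deg\gamma_j$, and $\|[U_j(t),U_k(t)]\|\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the $C^*$-algebra on $\ell^2(\Gamma_0)$ generated by $\ell^\infty(\Gamma_0)$ and the left translations $\lambda_\gamma$. It is nuclear because free groups are exact \cite[Chapter 5]{BO}. We average along rays, as in the usual proof that trees have property A. In the tree with vertex set $\Gamma_0$ and edges $\{x,\gamma_jx\}$, fix an end. Let $R_N(x)$ consist of the first $N$ vertices of the ray from $x$ to that end. Then $|xy^{-1}|<N$ for $y\in R_N(x)$, and the symmetric difference of $R_N(x)$ and $R_N(\gamma x)$ has at most $2|\gamma|$ elements, where $|\cdot|$ is the word length.

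For each $N$, color the vertices with finitely many colors so that distinct vertices at distance at most $N$ have different colors. Choose isometries in $\cO_2$ with mutually orthogonal ranges, one for each pair consisting of an $N$ and a color. Let $s_N(y)$ be the one attached to $N$ and the color of $y$. For $c\in\Gamma_0$ put
\[
V^c_N(x)=N^{-1/2}\sum_{y\in R_N(x)}s_N(y)\otimes u_{xy^{-1}cyx^{-1}}\in\cO_2[\Gamma_0].
\]
This is an isometry, homogeneous of degree $\deg c$. It takes finitely many values as $x$ varies, so it defines an isometry $V_N^c\in(\ell^\infty(\Gamma_0)\otimes\cO_2)[\Gamma_0]$. The sums $u_\gamma V_N^c(x)u_\gamma^*$ and $V_N^c(\gamma x)$ have the same term at each $y\in R_N(x)\cap R_N(\gamma x)$. Therefore
\[
\|[\lambda_\gamma\otimes1\otimes u_\gamma,\,V_N^c]\|\le2|\gamma|N^{-1/2}.
\]
By orthogonality of the ranges, $V^c(N+s)=\sqrt{1-s}\,V_N^c+\sqrt s\,V_{N+1}^c$, $0\le s\le1$, is a path of isometries. Then $U^c(t)=\Phi(V^c(t),V^{c^{-1}}(t))$ is a path of unitaries of degree $\deg c$ in $\mathcal R'[\Gamma_0]$, where $\mathcal R'=\mathcal R\otimes\cO_2\otimes\cO_2$. Its commutator with each $\lambda_\gamma\otimes u_\gamma$ tends to $0$, where now $\lambda_\gamma$ is regarded as an element of $\mathcal R'$.

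Suppose that $U_1,\dots,U_{j-1}$ have been constructed in $\mathcal D[\Gamma_0]$ with $\mathcal D$ exact. By Fell's absorption principle, $a\otimes u_\gamma\mapsto a\otimes\lambda_\gamma\otimes u_\gamma$ is an isometric graded $*$-homomorphism into $(\mathcal D\otimes\mathcal R')[\Gamma_0]$. Replace the given paths by their images, and put $U_j(t)=1\otimes U^{\gamma_j}(\tau(t))$. On bounded intervals the given paths involve finitely many $\gamma$, with coefficients of norm at most $1$. Hence $[U_k(t),U_j(t)]\to0$ for $k<j$ if the continuous function $\tau$ grows fast enough. After $2d$ steps all coefficients lie in a separable unital exact $C^*$-algebra, which we embed in $\cO_2$.
\end{proof}

Let $\theta$ be the $2d\times2d$ matrix with $\theta_{j,d+j}=-\theta_{d+j,j}=1$ for $j\le d$ and all other entries zero.

\begin{proposition} \label{Heisenberg:prop}
There are self-adjoint paths $Y_1,\dots,Y_{2d}$ in $\cO_2[\Gamma_0]$ such that
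\[
\Omega_{jk}(t):=\delta_jY_k(t)-\delta_kY_j(t)+[Y_j(t),Y_k(t)]\longrightarrow\frac{i}{2\pi}\theta_{jk}
\]
in norm as $t\to\infty$. On each bounded interval $Y_j$ is a finite linear combination, with continuous coefficients, of elements $\sigma\otimes u_\gamma$ with $\sigma$ a monomial.
\end{proposition}
\begin{proof}
We first solve the equations exactly on a torus. For $r\in\Z$ let $[r]\in\{1,2\}$ have the parity of $r$. With $\eta$ as in Section~\ref{absorb:sec}, set
\[
V(x,y)=\sum_{r\in\Z}\eta(y/\pi-r)\,e^{-i\lfloor r/2\rfloor x}s_{[r]},\qquad w(x,y)=\Phi(V(x,y),V(-x,y)).
\]
At most two consecutive $r$ contribute at a point, so $V(x,y)$ is an isometry. Thus $w:\R^2\to\cO_2\otimes\cO_2$ is smooth and unitary, and $2\pi$-periodic in $x$. By \eqref{Phi:eq}, $w(x,y+2\pi)=e^{-ix}w(x,y)$. Consequently
\[
a=-iw^*\partial_xw+\frac{y}{2\pi},\qquad a'=-iw^*\partial_yw
\]
are self-adjoint and $2\pi$-periodic in both variables, and
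\[
[-i\partial_x+a,\,-i\partial_y+a']=w^*\Big[-i\partial_x+\frac y{2\pi},\,-i\partial_y\Big]w=\frac i{2\pi}.
\]
Let $\mathcal D=(\cO_2\otimes\cO_2)^{\otimes d}$. For $j\le d$ let $a_j$ and $a_{d+j}$ be $a(x_j,x_{d+j})$ and $a'(x_j,x_{d+j})$, placed in the $j$-th factor. These are smooth $\mathcal D$-valued functions on $(\R/2\pi\Z)^{2d}$. Writing $\delta_j=-i\partial/\partial x_j$ there, we have
\[
\delta_ja_k-\delta_ka_j+[a_j,a_k]=\frac i{2\pi}\theta_{jk}.
\]

For a smooth $\mathcal D$-valued function $f$ on this torus, with Fourier coefficients $\hat f(n)$, define a path in $(\mathcal D\otimes\cO_2)[\Gamma_0]$ by
\[
\Psi_t(f)=\sum_{n\in\Z^{2d}}\max(0,1-|n|/t)\,\hat f(n)\otimes U_1(t)^{n_1}\cdots U_{2d}(t)^{n_{2d}}.
\]
Then $\Psi_t(1)=1$ and $\Psi_t\delta_j=\delta_j\Psi_t$. The Fourier coefficients are absolutely summable, so Lemma~\ref{unitary:lemma} and dominated convergence give $\Psi_t(fg)-\Psi_t(f)\Psi_t(g)\to0$ and $\Psi_t(f^*)-\Psi_t(f)^*\to0$. Let $Y_j(t)$ be the self-adjoint part of $\Psi_t(a_j)$. Since $\delta_k(x^*)=-(\delta_kx)^*$ in both algebras, the difference $Y_j(t)-\Psi_t(a_j)$ and its images under all $\delta_k$ tend to $0$. Hence $\Omega_{jk}(t)$ has the stated limit.

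Finally, embed $\mathcal D\otimes\cO_2$ in $\cO_2$, approximate the coefficients of $Y_j$ by piecewise linear maps into the span of the monomials, and take self-adjoint parts again. Only finitely many $\gamma$ occur on $[N,N+1]$, so this can be done while changing $\Omega_{jk}$ by less than $1/N$ there.
\end{proof}

\section{Leaf-preserving quantizations for arbitrary Poisson brackets}
\label{sdq:sec}

Keep $b$, $\cS$, $W$ and $\Theta_\varepsilon$ as in Proposition~\ref{absorb:prop}. We begin by approximating the bracket with vector fields tangent to the leaves.

Define a skew-adjoint endomorphism $P$ of $TM$ by $\{f,g\}=\langle P\nabla f,\nabla g\rangle$, with the metric extended complex bilinearly. Its range at each point is the tangent space of the leaf, and the flow of any vector field $P\xi$ preserves every leaf. Take a smooth $\vartheta:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $t\ge1$ and $j\le d$ put
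\begin{gather*}
\vartheta_t=\vartheta(tb),\qquad G_t=-P^2(t^{-1}-P^2)^{-1},\\
X_j=\vartheta_t\,G_tD_j,\qquad X_{d+j}=\pi\,\vartheta_t\,PD_j.
\end{gather*}
The fields $X_1,\dots,X_{2d}$ are of the form $P\xi$ and depend smoothly on $t$. For bounded $t$ they are supported in a fixed compact subset of $M'$. For $f\in A$ the functions $X_jf$ are bounded uniformly in $t$, since $|X_jf|\le|\nabla f|$ and $|X_{d+j}f|\le\pi|\{z_j,f\}|$ for $j\le d$.

The identity $\sum_j\langle D_j,\xi\rangle\langle D_j,\xi'\rangle=\langle\xi,\xi'\rangle$ gives, for $f,g\in A$,
\begin{equation} \label{approx:eq}
\frac1{2\pi}\sum_{j,k}\theta_{jk}\,X_jf\,X_kg=\vartheta_t^2\langle PG_t\nabla f,\nabla g\rangle\longrightarrow\{f,g\}\qquad(t\to\infty).
\end{equation}
The convergence is uniform on $M$. Indeed, $\|P-PG_t\|\le\frac12t^{-1/2}$ by the spectral theorem, $\vartheta_t$ is eventually $1$ on each compact subset of $M'$, and $\{f,g\}\in C_\infty(M')$.

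Let $\Gamma\supset\Gamma_0$ be the free group on $\gamma_1,\gamma_2,\dots$. Given $t\ge1$ and $0<h\le1$, we let $\Gamma$ act on $M$, and by $\alpha$ on functions, as follows. For $j\le2d$ put $\alpha_{\gamma_j}(f)=f\circ\exp(-hX_j)$. The other generators act independently of $t$ and $h$. They run through the flows of the fields $\chi_iPD_j$ at all rational times, and infinitely many of them act as the identity. Every generator preserves each leaf and is the identity outside a compact subset of $M'$. The fields $\chi_iPD_j$ span the tangent spaces of the leaves, so the orbits of the group generated by their flows are the leaves. It follows that
\begin{equation} \label{invariant:eq}
\text{a closed subset of $M$ is $\Gamma$-invariant if and only if it is saturated.}
\end{equation}
In particular, leaf closures are saturated.

Let $\Gamma$ act trivially on $\cO_2$, and form $C_\infty(M,\cO_2)\rtimes_r\Gamma$, in which $u_\gamma fu_\gamma^*=\alpha_\gamma(f)$. It contains $C_\infty(M)$, and its multiplier algebra contains $\cO_2\otimes C_r^*(\Gamma_0)$. We need a basis for the coefficients. Call a monomial $s_\mu s_{\mu'}^*$ \emph{reduced} unless $\mu$ and $\mu'$ both end in $2$, and give it the length $|\mu|+|\mu'|$. The reduced monomials are the familiar basis of the Leavitt algebra, and they are permuted by the adjoint. Using $s_2s_2^*=1-s_1s_1^*$ repeatedly, one writes a monomial of length $l$ as a signed sum of at most $l+1$ reduced monomials of length at most $l$.

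\begin{lemma} \label{basis:lemma}
If $\sum_\sigma c_\sigma\sigma=0$, where $\sigma$ runs over the reduced monomials and $\sum|c_\sigma|<\infty$, then all $c_\sigma$ vanish.
\end{lemma}
\begin{proof}
Suppose not. Averaging over the gauge action, we may assume that $|\mu|-|\mu'|$ is the same for all terms. Let $s_\lambda s_{\lambda'}^*$ be a shortest monomial with nonzero coefficient. Let $\cO_2$ act on $\ell^2(\{1,2\}^\N)$ by prefixing letters, and consider the matrix entry in row $\lambda222\cdots$ and column $\lambda'222\cdots$. A monomial $s_\mu s_{\mu'}^*$ contributes only if $\mu$ and $\mu'$ are initial parts of these two sequences. If it is longer than $s_\lambda s_{\lambda'}^*$, then both words end in $2$, which is excluded. So the entry equals the coefficient of $s_\lambda s_{\lambda'}^*$, a contradiction.
\end{proof}

Expand $Y_j(t)$ in the elements $\sigma u_\gamma$ with $\sigma$ reduced. The coefficient of $1$ is real, and subtracting it does not change $\Omega_{jk}$. So we assume that it is zero. For $f\in A$ set
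\[
q_{t,h}(f)=f+\frac h2\sum_{j=1}^{2d}\big((X_jf)\,Y_j(t)+Y_j(t)\,(X_jf)\big).
\]
This is modeled on the formula $f+\hbar^{1/2}\varphi_\hbar(df)$ of \cite{LiAlmost}. There the functions are central, which prevents the maps from preserving the involution. Here they are not.

\begin{lemma} \label{commutator:lemma}
There is an increasing function $C(t)\ge\sum_j\sup|X_j|$ such that for all $t\ge1$, $0<h\le1$ and $f,g\in A$ we have $\|q_{t,h}(f)-f\|\le C(t)h\|f\|_{C^1}$ and
\[
\Big\|[q_{t,h}(f),q_{t,h}(g)]-h^2\sum_{j,k}X_jf\,X_kg\,\Omega_{jk}(t)\Big\|\le C(t)h^3\|f\|_{C^2}\|g\|_{C^2}.
\]
\end{lemma}
\begin{proof}
Keep $t$ in a bounded interval, so that finitely many $\gamma\in\Gamma_0$ occur. The first estimate is clear. We have $[f,u_\gamma]=(f-\alpha_\gamma f)u_\gamma$, so Taylor's formula gives
\[
[f,Y_k]=O(h\|f\|_{C^1}),\qquad[f,Y_k]=h\sum_j(X_jf)\,\delta_jY_k+O(h^2\|f\|_{C^2}).
\]
Write $q_{t,h}(f)=f+hf^\sharp$. Up to errors $O(h^3\|f\|_{C^2}\|g\|_{C^2})$, it follows that $h[f,g^\sharp]$, $h[f^\sharp,g]$ and $h^2[f^\sharp,g^\sharp]$ are respectively
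\[
h^2\sum X_jf\,X_kg\,\delta_jY_k,\quad-h^2\sum X_jf\,X_kg\,\delta_kY_j,\quad h^2\sum X_jf\,X_kg\,[Y_j,Y_k].
\]
Adding these proves the second estimate.
\end{proof}

Choose a continuous $t:(0,1]\to[1,\infty)$ with $t(\hbar)\to\infty$ and $C(t(\hbar))\sqrt\hbar\to0$ as $\hbar\to0$. From now on $t=t(\hbar)$ and $h=\sqrt\hbar$. Write $\cB_\hbar$ for the crossed product and $q_\hbar$ for the map. By Lemma~\ref{commutator:lemma}, Proposition~\ref{Heisenberg:prop} and \eqref{approx:eq}, for $f,g\in A$ we have
\begin{equation} \label{Dirac:eq}
\|q_\hbar(f)-f\|\to0,\qquad\|[q_\hbar(f),q_\hbar(g)]/(i\hbar)-\{f,g\}\|\to0\qquad(\hbar\to0).
\end{equation}
Also $\|q_\hbar(f)\|\le C\|f\|_{C^1}$ with $C$ independent of $\hbar$ and $f$.

Define $\cB_0$ by letting $\gamma_1,\dots,\gamma_{2d}$ act trivially. Since $\sqrt\hbar\sup|X_j|\to0$, the actions combine to an action by homeomorphisms of $M\times[0,1]$. The group $\Gamma$ is exact, so reduced crossed products by $\Gamma$ preserve short exact sequences and continuous fields with fibrewise actions \cite{KW}. Thus $\{\cB_\hbar\}_{\hbar\in[0,1]}$ is a continuous field. A finite sum $\sum f_\gamma(\hbar)u_\gamma$ is a continuous section whenever the maps $f_\gamma:[0,1]\to C_\infty(M,\cO_2)$ are continuous.

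For $\hbar>0$ put
\[
\cJ_\hbar=\overline{b\,\cB_\hbar\,b}=C_\infty(M',\cO_2)\rtimes_r\Gamma,\qquad\cA_\hbar=C_\infty(M)+\cJ_\hbar.
\]
As $\cJ_\hbar$ is an ideal of $\cB_\hbar$, the sum $\cA_\hbar$ is a $C^*$-subalgebra. Put $\cA_0=C_\infty(M)\subseteq\cB_0$.

Next we construct a dense subalgebra of $\cA_\hbar$ which is linearly a copy of $A\oplus W$. Every generator acts boundedly for every norm $p_N$ of $\cS$. Give $\gamma_k^{\pm1}$ an integer length $\ell_k\ge k$, chosen for $k>2d$ so that $\alpha_{\gamma_k}^{\pm1}$ has norm at most $2^{\ell_k}$ for $p_0,\dots,p_k$. Let $\ell$ be the resulting word length on $\Gamma$. For each $N$ and $\hbar$ there is then a constant $C\geq 1$ with
\begin{equation} \label{growth:eq}
p_N(\alpha_\gamma g)\le C^{\ell(\gamma)}p_N(g)\qquad(g\in\cS,\ \gamma\in\Gamma).
\end{equation}
For reduced $\sigma$ let $\ell(\sigma u_\gamma)$ be the sum of the lengths of $\sigma$ and $\gamma$. At most $3^r$ group elements, and between $2^r$ and $8^r$ reduced monomials, have length at most $r$. So if we list the elements $\sigma u_\gamma$ as $v_0=1,v_1,v_2,\dots$ in order of nondecreasing length, then
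\begin{equation} \label{count:eq}
2^{\ell(v_n)-1}\le n\le24^{\ell(v_n)}\qquad(n\ge1).
\end{equation}
The list does not depend on $\hbar$. Set
\[
J_\hbar=\Big\{\sum_{n\ge1}F_nv_n:\ F\in W\Big\}\subseteq\cJ_\hbar.
\]

Let $E:\cB_\hbar\to C_\infty(M,\cO_2)$ be the canonical expectation. We say that $x\in\cB_\hbar$ \emph{vanishes at} $p\in M$ if all its Fourier coefficients $E(xu_\gamma^*)$ do. By Lemma~\ref{basis:lemma}, an element $f+\sum_{n\ge1}F_nv_n$ with $f\in A$ and $F\in W$ vanishes at $p$ exactly when $f$ and $F$ do. In particular it determines $f$ and $F$.

\begin{lemma} \label{algebra:lemma}
For $\hbar>0$, $A+J_\hbar$ is a dense $*$-subalgebra of $\cA_\hbar$. With $\zeta=(1+i)/2$, the map
\[
\Lambda_\hbar(f,F)=q_\hbar(f)+\sum_{n\ge1}\big(\zeta F_nv_n+\bar\zeta v_n^*F_n\big)
\]
is a linear bijection $A\oplus W\to A+J_\hbar$ taking complex conjugation to the adjoint. Moreover $\Lambda_\hbar(f,F)$ vanishes on a leaf if and only if $f$ and $F$ do.
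\end{lemma}
\begin{proof}
By \eqref{count:eq}, $\cS+J_\hbar$ consists of the sums $\sum_{n\ge0}F_nv_n$ such that
\[
\sum_nR^{\ell(v_n)}p_N(F_n)<\infty\qquad\text{for all $R\ge1$ and all $N$.}
\]
Let $v=\sigma u_\gamma$ and $v'$ be in our list, and let $g,g'\in\cS$. Then
\[
(gv)(g'v')=g\,\alpha_\gamma(g')\,vv',\qquad(gv)^*=\alpha_\gamma^{-1}(\bar g)\,v^*.
\]
Here $v^*$ is in the list and has length $\ell(v)$. The product $vv'$ is a signed sum of at most $2^{\ell(v)+\ell(v')}$ members of the list, of length at most $\ell(v)+\ell(v')$. Together with \eqref{growth:eq} and the Leibniz rule, this shows that $\cS+J_\hbar$ is a $*$-algebra. It is stable under left multiplication by $A$, hence also under right multiplication. So $A+J_\hbar=A+\cS+J_\hbar$ is a $*$-algebra. It is dense because $\cS\supseteq C_c^\infty(M')$.

The same estimates show that $\mathsf T(\sum F_nv_n)=\sum v_n^*F_n$ is a linear map of $J_\hbar$ into itself, and $\mathsf T^2=1$. Thus $\zeta+\bar\zeta\mathsf T$ has the inverse $\bar\zeta+\zeta\mathsf T$. By our normalization of $Y_j$ we have $q_\hbar(f)-f\in J_\hbar$. So $\Lambda_\hbar$ is triangular with bijective diagonal entries, and hence bijective. The formula shows that it respects the involutions. The last assertion follows from the triangular form, since $\mathsf T$ and $q_\hbar$ preserve vanishing on a leaf.
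\end{proof}

For a closed saturated $S$, let $\cK_S$ be the set of elements of $\cA_\hbar$ vanishing on $S$. It is the kernel in $\cA_\hbar$ of the restriction homomorphism $r_S:\cB_\hbar\to C_\infty(S,\cO_2)\rtimes_r\Gamma$.

\begin{lemma} \label{ideal:lemma}
Let $\hbar>0$, let $\cK$ be a closed ideal of $\cA_\hbar$, and let $S$ be the set of points at which all elements of $\cK$ vanish. Then $S$ is closed and saturated, and $\cK=\cK_S$.
\end{lemma}
\begin{proof}
Put $\cK'=\cK\cap\cJ_\hbar$. We use Powers' averaging argument \cite{Powers} to show that $E(\cK')\subseteq\cK'$. Approximate $x\in\cK'$ by a finite sum $x'=\sum x_\gamma u_\gamma$. Take a generator $\tau$ which acts trivially and occurs in none of these $\gamma$. For each such $\gamma\ne e$ the elements $\tau^j\gamma\tau^{-j}$ freely generate a free group, so $\|\sum_{j=1}^Nu_{\tau^j\gamma\tau^{-j}}\|\le2\sqrt N$ by \cite{AO}. Hence $N^{-1}\sum_{j=1}^Nu_\tau^jx'u_\tau^{-j}\to E(x')$. The same averages of $x$ lie in $\cK'$, so $E(x)$ is within $2\|x-x'\|$ of $\cK'$. Thus $E(x)\in\cK'$.

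Since $\cO_2$ is simple, $\cK'\cap C_\infty(M',\cO_2)=C_\infty(O,\cO_2)$ for an invariant open set $O\subseteq M'$. By the first paragraph, all elements of $\cK'$ vanish on $M'\setminus O$. Conversely, by exactness of $\Gamma$, the elements of $\cJ_\hbar$ vanishing on $M'\setminus O$ form the ideal $C_\infty(O,\cO_2)\rtimes_r\Gamma$, which lies in $\cK'$.

If $x\in\cK$ then $bx\in\cK'$, so $x$ vanishes on $M'\setminus O$. Hence $S\cap M'=M'\setminus O$. As $\Gamma$ fixes $Z$ pointwise, the closed set $S$ is invariant, and it is saturated by \eqref{invariant:eq}. We have $\cK\subseteq\cK_S$, and we have just seen that these ideals have the same intersection with $\cJ_\hbar$. Finally, $r_Z$ identifies $\cA_\hbar/\cJ_\hbar$ with $C_\infty(Z)$. The image of $\cK$ there is the closed ideal with zero set $S\cap Z$, so it contains the image of $\cK_S$. Therefore $\cK=\cK_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:theorem}]
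Let $\pi_0$ be the inclusion, and for $0<\hbar\le1$ put
\[
\pi_\hbar=\Lambda_\hbar\circ\Theta_{\hbar^2}:A\to A+J_\hbar.
\]
By Proposition~\ref{absorb:prop} and Lemma~\ref{algebra:lemma}, this is a $*$-preserving bijection onto a dense $*$-subalgebra of $\cA_\hbar$. So conditions (1) and (4) of Definition~\ref{sdq:def} hold.

We have $\|F_n\|_\infty\le n^{-2}\|F\|_2^b$, so $\|\Lambda_\hbar(f,F)\|\le C(\|f\|_{C^1}+\|F\|^b_2)$ with $C$ independent of $\hbar$. Proposition~\ref{absorb:prop}(2) now gives
\[
\|\pi_\hbar(f)-q_\hbar(f)\|=O(\hbar^2)\qquad(f\in A).
\]
With \eqref{Dirac:eq}, this proves condition (3). It also shows that $\pi_\hbar(f)$ is continuous at $\hbar=0$ as a section of $\{\cB_\hbar\}$. On $(0,1]$ this section is, by Proposition~\ref{absorb:prop}(2) again, a locally uniform limit of finite sums $\sum f_\gamma(\hbar)u_\gamma$ with continuous coefficients. So it is continuous on $[0,1]$. The values of these sections are dense in each $\cA_\hbar$. Hence $\{\cA_\hbar\}$ is a continuous subfield of $\{\cB_\hbar\}$, and condition (2) holds. We have obtained a flabby strict deformation quantization.

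Fix $\hbar>0$ and a closed saturated set $S$. Proposition~\ref{absorb:prop}(1) and Lemma~\ref{algebra:lemma} give
\[
\pi_\hbar(I_S)=\pi_\hbar(A)\cap\cK_S,
\]
which is a $*$-ideal of $\pi_\hbar(A)$. For a leaf $L$ we have $I_L=I_{\bar L}$, and its zero set is $\bar L$ by flabbiness. Thus the quantization is leaf-preserving. The closure $\cI_S$ of $\pi_\hbar(I_S)$ is an ideal of $\cA_\hbar$ contained in $\cK_S$. It contains $C_c^\infty(M\setminus S)$, since $A\subseteq A+J_\hbar=\pi_\hbar(A)$. Its zero set is therefore $S$, and $\cI_S=\cK_S$ by Lemma~\ref{ideal:lemma}. By the same lemma every closed ideal is of this form. This proves assertion (1).

The algebra $\cA_\hbar$ is separable, so its primitive ideals are its prime ideals. By (1) these correspond to the nonempty closed saturated sets $S$ which are not the union of two smaller closed saturated sets. Leaf closures have this property. Conversely, suppose $S$ has it, and let $O\subseteq S$ be nonempty and relatively open. Then $S=\overline{\Gamma O}\cup(S\setminus\Gamma O)$, so $\Gamma O$ is dense in $S$ by \eqref{invariant:eq}. Letting $O$ run through a countable base, Baire's theorem gives a point with dense orbit in $S$. So $S$ is the closure of its leaf. By (1), the closed sets of the primitive ideal space are the sets $\{\cI_{\bar L}:L\subseteq S\}$ with $S$ closed and saturated. These correspond exactly to the closed sets of the quotient topology, which proves (2).

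Let $c\in A$ be constant on each leaf. Then $\pi_\hbar(c)=q_\hbar(c)=c$ by Proposition~\ref{absorb:prop}(3), and $c$ is central in $\cB_\hbar$. If $c$ has the value $c_L$ on a leaf $L$, then
\[
\pi_\hbar(cf)-c\,\pi_\hbar(f)=\pi_\hbar((c-c_L)f)-(c-c_L)\pi_\hbar(f)
\]
vanishes on $L$. As $L$ is arbitrary, this element is zero, which proves (3).
\end{proof}

\begin{example} \label{dual:example}
Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$, and let $M=\mathfrak g^*$. The primitive ideals of $\cA_\hbar$, $\hbar>0$, are parametrized by the closures of all coadjoint orbits, with no integrality condition. This includes the semisimple case, in which differential tangential star products do not exist \cite{CGR}. For $G=SU(2)$ the primitive ideal space is $[0,\infty)$. The quotient at $0$ is $\mathbb C$, and the quotient at $r>0$ is a simple unital $C^*$-algebra attached to the sphere of radius $r$.
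\end{example}

We close by observing that such quotients are themselves quantizations. Let $S\subseteq M$ be a closed saturated submanifold. Then $S$ is a Poisson submanifold, and $A/I_S=A|_S$ is a Poisson algebra containing $C_c^\infty(S)$. By Theorem~\ref{main:theorem}(1), $r_S\circ\pi_\hbar$ induces a bijection of $A|_S$ onto a dense $*$-subalgebra of $r_S(\cA_\hbar)\cong\cA_\hbar/\cI_S$. The algebras $C_\infty(S,\cO_2)\rtimes_r\Gamma$ form a continuous field for the same reason as the $\cB_\hbar$, and $r_S$ takes continuous sections to continuous sections. Condition (3) of Definition~\ref{sdq:def} is inherited because $r_S$ is contractive. This proves:

\begin{proposition} \label{restrict:prop}
For every closed saturated submanifold $S\subseteq M$, in particular for every closed embedded leaf, the quantization constructed above induces a flabby strict deformation quantization of $S$ over $[0,1]$, with algebra $A|_S$ and fibres $\cA_\hbar/\cI_S$.
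\end{proposition}

\end{document}
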